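\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Map}{\operatorname{Map}}
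\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\low}{\operatorname{low}}
\newcommand{\pos}{\operatorname{pos}}

\title[Quasi-BPS decompositions via optimal cocharacters]
{Quasi-BPS decompositions for K3 surfaces via optimal cocharacters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of P\u{a}durariu and Toda which
decomposes the derived category of the stack of semistable objects on a
K3 surface into Hall products of quasi-BPS categories.

To a complex we attach an optimal cocharacter, as in geometric invariant
theory. The lowest weight part of the complex along this cocharacter
satisfies the quasi-BPS bounds, and its Hall product is the first step of
the required filtration. No weight polytopes, generating bundles, matrix
factorizations or formality theorems are used. The proof also shows that
the summands are semiorthogonal for the dominance order on polygons.
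\end{abstract}

\maketitle

\section{Introduction}

Fix a complex projective K3 surface $S$, a Mukai vector $v$, and a
Bridgeland stability condition $\sigma\in\mathrm{Stab}(S)$ which is generic
for $v$. Write $v=dv_0$ with $v_0$ primitive and
$\langle v_0,v_0\rangle=2g-2$, and let $\M(d)$ be the derived moduli stack
of $\sigma$-semistable objects of class $v$. For each integer $w$,
P\u{a}durariu and Toda \cite{PT} defined a \emph{quasi-BPS category}
\[
\TT(d)_w=\TT_S^\sigma(v)_w\subset D^b(\M(d))_w
\]
by bounds on weights, recalled in Section~\ref{sec:prelim}. Their main
theorem builds $D^b(\M(d))$ out of these categories. We prove it by a direct
argument modelled on the construction of Harder--Narasimhan filtrations.
After stating the theorem, we outline the argument and compare it with the
known proofs.

\subsection{The semiorthogonal decomposition}

For an ordered partition $\bd=(d_1,\dots,d_k)$ of $d$, put
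$\M(\bd)=\prod_i\M(d_i)$. Let $\mathfrak F(\bd)$ be the derived stack of
filtrations $0=F_0\subset\dots\subset F_k$ with $F_i/F_{i-1}\in\M(d_i)$. The
\emph{categorical Hall product} of Porta and Sala \cite{PS} is the functor
$\Upsilon=p_*q^*$ attached to
\begin{equation}\label{eq:hall}
\M(\bd)\xleftarrow{\ q\ }\mathfrak F(\bd)\xrightarrow{\ p\ }\M(d).
\end{equation}

Let $I(d)$ be the set of sequences $A=(d_i,w_i)_{i=1}^k$, where $(d_i)$ is an
ordered partition of $d$ and the $w_i$ are integers with
$w_1/d_1<\dots<w_k/d_k$. Put
\[
\TT_A=\boxtimes_{i=1}^k\TT(d_i)_{w_i'},\qquad
w_i'=w_i+(g-1)d_i\Bigl(\sum_{j<i}d_j-\sum_{j>i}d_j\Bigr).
\]
Let $\Pi_A\colon[0,d]\to\mathbb R$ be the convex polygon which starts at the
origin and has edges $(d_1,w_1),\dots,(d_k,w_k)$. Write $A\preceq B$ if
$\Pi_A\leq\Pi_B$ and $\Pi_A(d)=\Pi_B(d)$.

\begin{thm}[Theorem~\ref{thm:sod}]\label{thm:main}
There is a semiorthogonal decomposition
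\[
D^b(\M(d))=\bigl\langle\,\Upsilon(\TT_A)\mid A\in I(d)\,\bigr\rangle
\]
for every total order refining $\preceq$. More precisely:
\begin{enumerate}[\upshape(i)]
\item $\Upsilon$ is fully faithful on each $\TT_A$;
\item $\Hom(\Upsilon(\TT_A),\Upsilon(\TT_B))=0$ unless $A\preceq B$;
\item the images generate $D^b(\M(d))$ under shifts and cones.
\end{enumerate}
\end{thm}

This is \cite[Theorem~1.1]{PT} with an explicit order. It implies
semiorthogonality for the order used in \cite[Theorem~5.1]{PT}, see
Remark~\ref{rmk:order}. The further results of \cite{PT}, on wall-crossing,
reduced categories and topological K-theory, are not treated here.

\subsection{Optimal cocharacters}

\'Etale locally on its good moduli space, we present $\M(d)$ as a derived
zero locus modulo $GL(d)$. For a complex $\E$ and a cocharacter
$\nu\in\Q^d$, let $m_\E(\nu)$ be the lowest $\nu$-weight of $\E$ plus half the
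width of the window. Then $\E\in\TT(d)_w$ means that
$m_\E(\nu)\geq\frac wd\sum_a\nu_a$ for all $\nu$. For an arbitrary
$\E\neq0$, we minimize
\[
m_\E(\nu)+\tfrac12|\nu|^2 .
\]
A minimizer is, up to permutation, minus the slope vector of some
$A\in I(d)$. The first order condition at the minimum says that the lowest
weight part $J\E$ of $\E$ satisfies the weight bounds attached to $A$. There
is a natural map $\E\to\Upsilon J\E$, and we continue with its fiber.

Two facts are needed to make this work. The first is an adjunction between
$J$ and $\Upsilon$ (Lemma~\ref{lem:adj}). The second is a lower bound for
$m_{\Upsilon\F}$, read off from the fixed points of a flag variety
(Lemma~\ref{lem:bound}). These two facts also give (i) and (ii).

\subsection{Relation to earlier work}

Decompositions of this kind originate with \v{S}penko and Van den Bergh
\cite{SVdB}, who sort the equivariant vector bundles on a representation by
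the position of their highest weights relative to a polytope. P\u{a}durariu
\cite{Pa} treated zero-dimensional sheaves on surfaces by this method. The
proof in \cite{PT} starts from the theorem for preprojective algebras
\cite{PTq}, which comes from tripled quivers through matrix factorizations.
It restricts that theorem to formal fibers, identifies the restricted summands
by a further polytope computation, passes to the K3 surface by formality, and
globalizes by constructing adjoint functors.

The closest earlier work is that of Bu, P\u{a}durariu and Toda \cite{BPT}.
They decompose the derived categories of quasi-symmetric stacks with good
moduli spaces, first in the smooth case \cite[Theorem~3.2.3]{BPT} and then in
the quasi-smooth case \cite[Theorem~4.1.3]{BPT}. Their result is far more
general than Theorem~\ref{thm:main}, and the idea of indexing and ordering the
summands by a quadratic norm is found there. Their construction also rests on
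the combinatorics of weight polytopes, see \cite[Subsection~1.1]{T2}. Here the
norm is applied directly to a complex on the quasi-smooth stack. There is then
no smooth or linear case to prove first, and no need to describe the windows
by generators. None of the decompositions just mentioned is used below.

The individual techniques have precedents. The optimal cocharacter and the
perturbation argument follow Kempf \cite{Ke}, Kirwan \cite{Ki} and Ness
\cite{Ness}. Removing a product of leading terms is the method of Negu\c{t}
\cite{Ne} for slope decompositions of shuffle algebras. Lemmas~\ref{lem:adj}
and~\ref{lem:loc} are variants of weight arguments of Teleman \cite{Te} and
Halpern-Leistner \cite{HL1,HL3}. Lemma~\ref{lem:bound}(i) is related to the
functoriality of limit categories in \cite{PTl,T2}. Descent of semiorthogonal
decompositions is known in general \cite{AE}. All these steps are proved below.
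The results that we quote on moduli stacks are foundational, and are stated in
Section~\ref{sec:prelim}.

\section{Preliminaries}\label{sec:prelim}

This section fixes notation, defines the quasi-BPS categories, and lists the
facts taken from the literature. We work over $\C$. Points are $\C$-points,
functors are derived, and $\Hom$ denotes the complex of morphisms.

\subsection{Notation for weights}

Let $\C^*$ act through a cocharacter $\nu$. For a complex $Q$ of
representations, $\low_\nu(Q)$ is the smallest weight in its cohomology, and
$\low_\nu(0)=\infty$. For a finite-dimensional virtual representation $V$,
$\pos_\nu(V)$ is the sum of its positive weights, with multiplicities. For a
representation $V$ we put $\Lambda V=\bigoplus_n\Lambda^nV[n]$, so that
\begin{equation}\label{eq:ext}
\low_\nu(\Lambda V^\vee)=-\pos_\nu(V).
\end{equation}

We identify characters and cocharacters of the diagonal torus of $GL(d)$ with
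$\Z^d$, paired by the dot product. A vector is \emph{dominant} if its entries
are non-increasing. Let $(x_i)_\bd\in\mathbb R^d$ be the vector in which
$x_i$ is repeated $d_i$ times, and put
\[
C_\bd=\{(x_i)_\bd: x_1>\dots>x_k\},\qquad
\kappa=\kappa_\bd=\Bigl(\sum_{j>i}d_j-\sum_{j<i}d_j\Bigr)_\bd .
\]
The cones $C_\bd$ partition the dominant vectors. An element $A\in I(d)$ is
determined by its slope vector $\mu_A=(w_i/d_i)_\bd$. We have
\[
-\mu_A\in C_\bd,\qquad d!\,\mu_A\in\Z^d,\qquad
(w_i'/d_i)_\bd=\mu_A-(g-1)\kappa .
\]

\subsection{Intrinsic window subcategories}

A \emph{Koszul stack} is a quotient $\X=X/G$, where $G$ is reductive and
$X=s^{-1}(0)$ is the derived zero locus of an invariant section of an
equivariant vector bundle $V$ on a smooth affine $G$-scheme $Y$. For
$\E\in D^b(\X)$, the pushforward of $\E$ to $Y$ is perfect. \emph{We write
$\E_y$ for the fiber of this pushforward at $y\in Y$}, and put
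$\low_\nu(\E)=\min_{y\in Y^\nu}\low_\nu(\E_y)$.

For an $\mathbb R$-line bundle $\delta$, the \emph{intrinsic window
subcategory} $\W(\X)_\delta$ consists of the $\E$ such that
\begin{equation}\label{eq:window}
\low_\nu(\E_y)+\tfrac12\pos_\nu(T_yY+V_y-\fg)\geq\mathrm{wt}_\nu(\delta|_y)
\end{equation}
whenever a cocharacter $\nu$ of $G$ fixes a point $y\in X$. The definition in
\cite[Subsection~2.8]{PT} also has an upper bound, which is \eqref{eq:window}
for $-\nu$.

Let $\M$ be a product of stacks $\M(d_i)$, with good moduli space $M$. For
$U\to M$ \'etale, let $\M_U\to\M$ be the \'etale map with classical truncation
$\M^{\rm cl}\times_MU\to\M^{\rm cl}$. The category $\W(\M)_\delta$ is defined
by imposing \eqref{eq:window} on the $\M_U$ which are Koszul stacks. The
condition does not depend on the Koszul presentation \cite[Lemma~5.3.14]{T}.
As it is pointwise, it may be tested on any one \'etale cover.

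\subsection{Attracting stacks}\label{subsec:attr}

From now on, $G$ is a product of general linear groups and the section is an
equivariant map $s\colon Y\to\fg$. A cocharacter $\lambda$ gives a Levi
subgroup $L$, a parabolic subgroup $P$, and a decomposition
$\fg=\fn_-\oplus\fl\oplus\fn$ by the sign of the weight, with
$\fp=\fl\oplus\fn$. Let $Y^0\subset Y^+\subset Y$ be the fixed locus and the
locus where $\lim_{t\to0}\lambda(t)y$ exists. Both are smooth and closed. Let
$X^0$ and $X^+$ be the derived zero loci of $s\colon Y^0\to\fl$ and
$s\colon Y^+\to\fp$. We obtain
\begin{equation}\label{eq:attr}
\X^0=X^0/L\xleftarrow{\ q\ }X^+/P\xrightarrow{\ p\ }\X,
\qquad \Upsilon=p_*q^* .
\end{equation}
The disjoint union of these diagrams over the conjugacy classes of $\lambda$
is
\begin{equation}\label{eq:maps}
\Map(B\C^*,\X)\longleftarrow\Map(\mathbb A^1/\C^*,\X)\longrightarrow\X .
\end{equation}
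For smooth quotient stacks this is in \cite[Section~1.4]{HL2}. It follows for
$\X=Y/G\times_{\fg/G}BG$, since mapping stacks preserve fiber products.

\subsection{Moduli stacks and quasi-BPS categories}

Genericity of $\sigma$ is used only in the following form: the
Jordan--H\"older factors of the objects in $\M(d)$ have classes in
$\Z_{>0}v_0$. If $\M(\bd)$ is non-empty, then taking direct sums shows that the
same holds for each $\M(d_i)$. If it is empty, the categories attached to it
are zero and can be ignored. We use four standard facts.

\begin{enumerate}[(M1)]
\item The stack $\M(d)$ is quasi-smooth and of finite type, with tangent
complex $\Hom(E,E)[1]$ at $E$. It has a proper good moduli space $M(d)$, whose
points are the polystable objects \cite{AHLH}.

\item Let $F$ be polystable and $H=\Aut(F)$. There is an affine \'etale
neighborhood $U\to M(d)$ of $F$ such that $\M(d)_U$ is the Koszul stack of an
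$H$-equivariant map $s_1\colon Y_1\to\fh^\vee\cong\fh$, and $F$ corresponds to
an $H$-fixed point $y_0$ \cite[Theorem~4.2.3]{HL3}. This is also the Koszul
presentation given by \cite{AHR} and \cite[Subsection~3.1.4]{T}, made minimal
at $y_0$, because $\mathrm{Ext}^2(F,F)\cong\fh^\vee$.

\item Fix integers $\lambda_1>\dots>\lambda_k$. The Rees construction
\cite{HL2,Mo} identifies \eqref{eq:hall} with the open and closed part of the
diagram \eqref{eq:maps} for $\M(d)$ on which the graded piece of weight
$\lambda_i$ has class $d_iv_0$.

\item The exterior product identifies $D^b(\M(\bd))$ with the idempotent
complete tensor product of the $D^b(\M(d_i))$
\cite[Theorem~3.3.5, Corollary~4.2.3]{DG}. In particular, $\TT_A$ is the thick
subcategory generated by exterior products of objects of the
$\TT(d_i)_{w_i'}$.
\end{enumerate}

Choose $a\in K(S)_{\mathbb R}$ with $\chi(a\otimes dv_0)=w$, and let
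$\delta_w$ be the $\mathbb R$-line bundle $E\mapsto\det R\Gamma(a\otimes E)$ on
$\M(d)$. At a graded object $\bigoplus_nE_n$ with $v(E_n)=e_nv_0$, its weight
is $\frac wd\sum_nne_n$. Following \cite{PT}, the quasi-BPS category is
\[
\TT(d)_w=\W(\M(d))_{\delta_w}.
\]
For $A\in I(d)$ we also put
\[
\W_A=\W(\M(\bd))_\delta,\qquad \delta=\boxtimes_i\,\delta_{w_i'}.
\]
We work with $\W_A$, and show in Subsection~\ref{subsec:global} that it equals
$\TT_A$.

\section{Lowest weight parts on Koszul stacks}

In this section we show that the lowest weight part of a complex computes its
morphisms to a Hall product. We keep the setting of
Subsection~\ref{subsec:attr}, and weights are taken with respect to $\lambda$.
The dg-algebras of functions on $X$, $X^+$ and $X^0$ are
\[
R=\cO(Y)\otimes\Lambda\fg^\vee,\qquad
R^+=\cO(Y^+)\otimes\Lambda\fp^\vee,\qquad
R^0=\cO(Y^0)\otimes\Lambda\fl^\vee .
\]
Put $\omega=\det\fn\,[-\dim\fn]$. Its weight is $e=\pos_\lambda(\fg)$.

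For $\E\in D^b(X/L)$, the complex $\E|_{Y^0}=\E\otimes_{\cO(Y)}\cO(Y^0)$ is
bounded and coherent. It is a module over $\cO(Y^0)\otimes\Lambda\fg^\vee$,
hence over the dg-subalgebra $R^0$. Since $\lambda$ acts trivially on $R^0$,
this module is the direct sum of its weight parts. Fix $u\in\Z$ and define
\[
J\E=(\E|_{Y^0})_u\otimes\omega\in D^b(\X^0).
\]
We apply $J$ to $G$- or $P$-equivariant objects by restriction to $L$. By
Nakayama's lemma, the smallest weight of $\E|_{Y^0}$ is $\low_\lambda(\E)$.

For the rest of the section, $\F\in D^b(\X^0)$ has weight $u+e$, and
$\K=q^*\F=R^+\otimes_{R^0}\F$. We also regard $\K$ as an object of $D^b(X/P)$.

\begin{lemma}\label{lem:adj}
For $\E\in D^b(\X)$ with $\low_\lambda(\E)\geq u$, there is an isomorphism
\[
\Hom(\E,\Upsilon\F)\cong\Hom(J\E,\F),
\]
natural in $\E$ and $\F$. Both sides vanish if $\low_\lambda(\E)>u$.
\end{lemma}

\begin{proof}
Morphisms of modules are $L$-equivariant unless stated otherwise. The
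$\fn_-$-component of $s$ vanishes on $Y^+$. Hence
$\E^+=\E\otimes_{\cO(Y)}\cO(Y^+)$ is a module over
$R^+\otimes\Lambda\fn_-^\vee$. We first show that
\begin{equation}\label{eq:adj1}
\Hom_{R^+}(\E^+,\K)\cong\Hom_{R^0}(J\E,\F).
\end{equation}
The algebra $R^+$ is a Koszul complex over its subalgebra
$R'=\cO(Y^+)\otimes\Lambda\fl^\vee$, so its $R'$-linear dual is
$R^+\otimes\omega$. The left side of \eqref{eq:adj1} is therefore
\[
\Hom_{R'}(\E^+\otimes\omega,\ R'\otimes_{R^0}\F).
\]
The weights of $R'$ are $\leq0$, and its weight zero part is $R^0$. Filter
$R'\otimes_{R^0}\F$ by weight. The filtration is complete, as it is finite in
each weight. Its quotients are $R^0$-modules $Q_n$ of weight $u+e-n$ for
$n\geq0$, with $Q_0=\F$. Now
\[
\Hom_{R'}(\E^+\otimes\omega,Q_n)=\Hom_{R^0}(\E|_{Y^0}\otimes\omega,Q_n),
\]
and $\E|_{Y^0}\otimes\omega$ has weights $\geq u+e$. Only $n=0$ contributes,
which proves \eqref{eq:adj1}. The same computation gives
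\begin{equation}\label{eq:adj2}
\Hom_{R^+}(\E^+\otimes W,\K)=0
\end{equation}
for every representation $W$ of $L$ with strictly positive weights.

The module $p^*\E=\E^+\otimes_{\Lambda\fn_-^\vee}\C$ has an exhaustive
increasing filtration with quotients
$\E^+\otimes\mathrm{Sym}^a(\fn_-^\vee)[2a]$, $a\geq0$, given by the Koszul
resolution of $\C$. The complex $\Hom(\E,\Upsilon\F)$ consists of the
$P$-equivariant morphisms from $p^*\E$ to $\K$. The de Rham resolution of the
trivial $P$-module on the affine space $P/L$ gives it a finite filtration with
quotients $\Hom_{R^+}(p^*\E\otimes\Lambda^b\fn,\K)[-b]$. Both $\fn_-^\vee$ and
$\fn$ have strictly positive weights. By \eqref{eq:adj2}, only $a=b=0$
contributes, and that term is \eqref{eq:adj1}.
\end{proof}

\begin{lemma}\label{lem:K}
Let $N$ be the negative weight part of $TY|_{Y^0}$. As an $L$-equivariant
complex on $Y^0$, the object $\K|_{Y^0}$ has a finite filtration with
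associated graded $\F\otimes\Lambda\fn^\vee\otimes\Lambda N^\vee$. Moreover
$J\K\cong\F$, naturally in $\F$.
\end{lemma}

\begin{proof}
The normal bundle $N_i$ of $i\colon Y^+\hookrightarrow Y$ restricts to $N$ on
$Y^0$. The functor $i^*i_*$ has a finite filtration with quotients
$(-)\otimes\Lambda^nN_i^\vee[n]$, where the projection to $n=0$ is the counit.
Also $\K\otimes_{\cO(Y^+)}\cO(Y^0)=\F\otimes\Lambda\fn^\vee$. This gives the
first claim. The counit gives an $R^0$-linear map
$\K|_{Y^0}\to\F\otimes\Lambda\fn^\vee$. The lowest weight part of the target is
$\F\otimes\omega^{-1}$, of weight $u$. As $N^\vee$ has positive weights, the
map is an isomorphism in weight $u$.
\end{proof}

\section{Quasi-BPS categories in charts}

In this section we present $\M(d)$ locally as a quotient by $G=GL(d)$, in such
a way that the conjugacy class of a cocharacter records the Mukai vectors of
the graded pieces. We then write out the window conditions in these terms.

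\subsection{Construction of charts}

\begin{defn}
A \emph{chart} is an \'etale map $U\to M(d)$ from an affine scheme, together
with a Koszul presentation $\M(d)_U\simeq X/GL(d)$ by a map
$s\colon Y\to\mathfrak{gl}(d)$, having the following property. If a
cocharacter $\nu$ fixes a point of $X$, with corresponding object $E$, then
the gradings of $E$ and $\C^d$ by $\nu$ satisfy
\begin{equation}\label{eq:type}
v(E_n)=\dim(\C^d)_n\cdot v_0\qquad\text{for all }n\in\Z.
\end{equation}
\end{defn}

\begin{lemma}\label{lem:chart}
There is a chart with $U\to M(d)$ surjective. Every affine scheme which is
\'etale over a chart underlies a chart.
\end{lemma}

\begin{proof}
Let $F=\bigoplus V_i\otimes F_i$ be polystable, where the $F_i$ are distinct
stable objects of classes $r_iv_0$. Take the presentation in (M2), with
$H=\prod GL(V_i)$ and classical zero locus $X_1\subset Y_1$. The action on
$\bigoplus V_i\otimes\C^{r_i}=\C^d$ embeds $H$ in $G$. For every cocharacter
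$\nu$ of $H$, equation \eqref{eq:type} holds at $y_0$. Mukai vectors are
locally constant in families, so it holds on the connected component of $y_0$
in $X_1^\nu$.

We remove the other components. Let $\nu$ lie in a fixed maximal torus of $H$,
let $D$ be such a component, and let $D^+\subset X_1$ be the set of points
whose limit under $\nu$ lies in $D$. The set $D^+$ is closed and stable under
the parabolic subgroup of $\nu$. Hence $H\cdot D^+$ is closed, and it misses
the fixed point $y_0$. Only finitely many $D^+$ occur: once $X_1$ is embedded
in a representation, they depend only on the signs of $\nu$ on its weights. So
some $H$-invariant function on $Y_1$ vanishes on all the $D^+$ but not at
$y_0$. After inverting it, \eqref{eq:type} holds throughout $X_1$ for all
cocharacters of $H$.

Choose an $H$-stable splitting $\fg=\fh\oplus\fh'$, and put
\[
Y=G\times^H(Y_1\times\fh'),\qquad
s[\gamma,y,\xi]=\mathrm{Ad}_\gamma(s_1(y)+\xi).
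\]
Then $Y$ is smooth and affine, and $s^{-1}(0)/G=s_1^{-1}(0)/H$. This is a
chart around $F$. A finite disjoint union of such charts covers $M(d)$.

Finally, $U$ is closed in $Y/\!\!/G$. An affine \'etale map $U'\to U$ extends
to an affine \'etale map to $Y/\!\!/G$ \cite[Tag~04D1]{St}. Base change of $Y$
along this map gives a chart on $U'$.
\end{proof}

\begin{lemma}\label{lem:prop}
In a chart, the following hold for all $y\in X$.
\begin{enumerate}[\upshape(i)]
\item $T_yY\cong\fg^{\oplus2g}$ as representations of any subtorus of $G$
which fixes $y$.
\item If $\nu$ fixes $y$, then so does the center of the Levi subgroup of
$\nu$.
\item For every integral $\lambda\in C_\bd$, the diagram \eqref{eq:attr} is
the base change of \eqref{eq:hall} to $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E$ be the object corresponding to $y$.

(i) The tangent complex at $y$ is both $\fg\to T_yY\to\fg$ and $\Hom(E,E)[1]$.
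Let $\nu$ fix $y$, and put $e_n=\dim(\C^d)_n$. By \eqref{eq:type} and
Riemann--Roch, the character of $\Hom(E,E)[1]$ is
$(2g-2)\sum e_me_nt^{n-m}$, which is that of $(2g-2)\fg$. So the claim holds
for every cocharacter of the torus, and hence for the torus.

(ii) Suppose that $\nu$ has $k$ weights on $E$. Scaling the weight parts gives
a $k$-dimensional torus $Z\subset\Aut(E)=G_y$ which contains the image of
$\nu$. Apply \eqref{eq:type} to $\nu$ and to a generic cocharacter of $Z$. It
shows that $\nu$ and $Z$ both have exactly $k$ weight spaces in $\C^d$. These
weight spaces therefore agree, and $Z$ is the center in question.

(iii) Maps from $B\C^*$ or $\mathbb A^1/\C^*$ to an algebraic space are
constant, so \eqref{eq:maps} commutes with base change to $U$. By
\eqref{eq:type}, the part of \eqref{eq:maps} described in (M3) is the term
indexed by $\lambda$.
\end{proof}

\subsection{The weight conditions}

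Fix a chart. For $\E\in D^b(\M(d)_U)$ and $\nu\in\Z^d$, put
\[
m_\E(\nu)=\low_\nu(\E)+g\pos_\nu(\fg).
\]
This function is invariant under $\mathfrak S_d$, and it extends to $\Q^d$ by
positive homogeneity. For an exact triangle, its value on one term is at least
the minimum of its values on the other two.

Let $A\in I(d)$ have partition $\bd$, and let $\lambda\in C_\bd$ be integral.
Then $L=\prod GL(d_i)$, and $\kappa$ is the character $\det\fn$. Let $\W_A(U)$
be the window subcategory of $D^b(\X^0)$ for $\delta=\boxtimes_i\delta_{w_i'}$.
Suppose that $\nu\in\Z^d$ fixes $y\in X^0$. By Lemma~\ref{lem:prop}(i), we have
$T_yY^0\cong\fl^{\oplus2g}$. By \eqref{eq:type} for $n\lambda+\nu$ with
$n\gg0$, the $\nu$-weight of $\delta|_y$ is $\nu\cdot(w_i'/d_i)_\bd$. Thus
$\F\in\W_A(U)$ if and only if
\begin{equation}\label{eq:WA}
\low_\nu(\F)+g\pos_\nu(\fl)\geq\nu\cdot\bigl(\mu_A-(g-1)\kappa\bigr)
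\qquad\text{for all }\nu\in\Z^d.
\end{equation}
Taking $\nu=\pm\lambda$, we see that such an $\F$ has $\lambda$-weight $u+e$,
where
\begin{equation}\label{eq:u}
e=\lambda\cdot\kappa,\qquad u=\lambda\cdot\mu_A-ge .
\end{equation}
From now on $J$ is formed with this $u$. Since
$m_\E(\lambda)-\lambda\cdot\mu_A=\low_\lambda(\E)-u$, Lemma~\ref{lem:adj} reads
\begin{equation}\label{eq:adjA}
\Hom(\E,\Upsilon\F)\cong\Hom(J\E,\F)
\qquad\text{if }\F\in\W_A(U)\text{ and }m_\E(\lambda)\geq\lambda\cdot\mu_A .
\end{equation}
Here $J\E=0$ exactly when the inequality is strict.

\section{Semiorthogonal decompositions}

This section proves the main theorem. We first deduce it from the
corresponding statement on a chart, Proposition~\ref{prop:local}. We then
bound the weights of Hall products and prove the proposition.

\subsection{The global decomposition}\label{subsec:global}

\begin{thm}\label{thm:sod}
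We have $\W_A=\TT_A$ for all $A\in I(d)$, and statements {\upshape(i)--(iii)}
of Theorem~\ref{thm:main} hold.
\end{thm}

The local statement, proved in Subsection~\ref{subsec:proof}, is as follows.

\begin{prop}\label{prop:local}
For every chart, statements {\upshape(i)--(iii)} of Theorem~\ref{thm:main}
hold for the functors $\Upsilon\colon\W_A(U)\to D^b(\M(d)_U)$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:sod}]
\emph{Step 1: {\upshape(i)--(iii)} hold for the $\W_A$.}
Let $U_\bullet$ be the \v{C}ech nerve of a surjective chart. As $M(d)$ is
separated, each $U_n$ is affine, hence a chart by Lemma~\ref{lem:chart}. By
\'etale descent,
\[
D^b(\M(d))=\lim_nD^b(\M(d)_{U_n}),\qquad \W_A=\lim_n\W_A(U_n).
\]
The functor $\Upsilon$ commutes with the transition functors by flat base
change. Morphism complexes in a limit are limits of morphism complexes, so (i)
and (ii) follow from Proposition~\ref{prop:local}.

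Let $\E\in D^b(\M(d))$. Its restriction to $U_0$, and hence to every $U_n$, is
generated by the images for finitely many $A_1,\dots,A_r$. Number these
compatibly with $\preceq$. Let $\mathrm{Fil}_n$ be the $\infty$-category of
diagrams $0=\E_r\to\dots\to\E_0$ over $U_n$ in which the cone of
$\E_i\to\E_{i-1}$ lies in $\Upsilon\W_{A_i}(U_n)$. By semiorthogonality, the
functor $\E_\bullet\mapsto\E_0$ is fully faithful on $\mathrm{Fil}_n$, and its
image contains $\E|_{U_n}$. So $\E$ lifts to $\lim_n\mathrm{Fil}_n$. The lift
is a filtration of $\E$ with cones in $\lim_n\Upsilon\W_{A_i}(U_n)$, which is
$\Upsilon\W_{A_i}$ by full faithfulness. This proves (iii).

\smallskip
\emph{Step 2: $\W_A=\TT_A$.}
Both sides of \eqref{eq:window} are additive under exterior products, and
$\W_A$ is thick. Hence $\TT_A\subset\W_A$.

By (M4) and Step 1 for each $d_i$, the category $D^b(\M(\bd))$ is the thick
subcategory generated by the objects
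\[
\mathcal G=\boxtimes_i\Upsilon\F_i,\qquad \F_i\in\W_{B_i},\quad B_i\in I(d_i).
\]
If each $B_i$ is the one-term sequence $(d_i,w_i')$, then
$\mathcal G\in\TT_A$. We claim that otherwise $\Hom(\W_A,\mathcal G)=0$.
Suppose that $B_i\neq B:=(d_i,w_i')$, and let $\lambda$ be an integral positive
multiple of $\mu_B-\mu_{B_i}$. Then $\lambda$ lies in the cone of the
partition of $B_i$, and $\lambda\cdot\mu_B>\lambda\cdot\mu_{B_i}$. On a product
of charts, regard $\lambda$ as a cocharacter of the $i$th factor of
$\prod GL(d_j)$. By \eqref{eq:u}, $\mathcal G$ is the image under
\eqref{eq:attr} of an object of weight $u+e$, where
$u=\lambda\cdot\mu_{B_i}-ge$. Every $\E\in\W_A$ has
$\low_\lambda(\E)\geq\lambda\cdot\mu_B-ge>u$. By Lemma~\ref{lem:adj},
$\Hom(\E,\mathcal G)$ vanishes on every product of charts. The claim follows
by descent.

Consequently every $\E\in\W_A$ is a direct summand of an object $\E'$ in a
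triangle $\mathcal T\to\E'\to\mathcal N$, with $\mathcal T\in\TT_A$ and
$\Hom(\W_A,\mathcal N)=0$. The inclusion of $\E$ factors through $\mathcal T$.
So $\E$ is a summand of $\mathcal T$, and lies in $\TT_A$.
\end{proof}

\begin{remark}\label{rmk:order}
The order in \cite[Theorem~5.1]{PT} is the recursive order for loop quivers
from \cite[Section~2.2]{Pa} and \cite{PT0}. In terms of polygons ending at
$(d,w)$, it first compares the numbers
\[
\max_{0<l<d}\ \frac{lw/d-\Pi_A(l)}{l(d-l)},\qquad l\in\Z .
\]
It then compares the sets of maximizing $l$, and then repeats on the intervals
cut out by these sets. If $A\preceq B$, the number for $A$ is at least that
for $B$. If the numbers agree, the set for $A$ contains that for $B$. If the
sets agree too, the polygons meet over them, and the relation $\preceq$ passes
to the intervals. So that order refines $\preceq$. The order by the norm
$|\mu_A|^2=\sum w_i^2/d_i$ in \cite{BPT} also does, because $A\prec B$ implies
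$\mu_A\cdot\mu_B\geq|\mu_B|^2$ and hence $|\mu_A|>|\mu_B|$.
\end{remark}

\subsection{Weights of Hall products}

We fix a chart. Given $A\in I(d)$, we use the cocharacter
$\lambda=-d!\,\mu_A$ unless stated otherwise.

\begin{lemma}\label{lem:bound}
Let $\F\in\W_A(U)$.
\begin{enumerate}[\upshape(i)]
\item We have $m_{\Upsilon\F}(\nu)\geq\nu\cdot\mu_A$ for all dominant
$\nu\in\Q^d$.
\item We have $J\Upsilon\F\cong\F$, naturally in $\F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\K=q^*\F$, regarded as an object of $D^b(X/P)$. We first show that, for
every $\nu\in\Z^d$ and every $y\in Y^\nu$,
\begin{equation}\label{eq:key}
\low_\nu(\K_y)+\pos_\nu(\fg/\fp)\geq\nu\cdot\mu_A-g\pos_\nu(\fg).
\end{equation}
We may assume that $y\in X^+$, since otherwise $\K_y=0$. The fibers of $\K$ at
the points $\lambda(t)y$ are isomorphic as representations of $\nu$. By
semicontinuity, each of their weights occurs at the limit point $t=0$. So we
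may assume that $y\in X^0$. Put $a=\pos_\nu(\fn)$ and
$b=\pos_\nu(\fn_-)=\pos_\nu(\fg/\fp)$. Then
\[
\nu\cdot\kappa=a-b,\qquad \pos_\nu(\fg)=\pos_\nu(\fl)+a+b .
\]
In Lemma~\ref{lem:K} we have $N_y\cong\fn_-^{\oplus2g}$, by
Lemma~\ref{lem:prop}(i). Together with \eqref{eq:ext} and \eqref{eq:WA}, this
gives
\begin{align*}
\low_\nu(\K_y)&\geq\low_\nu(\F_y)-a-2gb\\
&\geq\nu\cdot\mu_A-(g-1)(a-b)-g\pos_\nu(\fl)-a-2gb\\
&=\nu\cdot\mu_A-g\pos_\nu(\fg)-b,
\end{align*}
which is \eqref{eq:key}.

The object $\Upsilon\F$ is the pushforward of $\K$ along the $G/P$-bundle
$X/P\to X/G$. Let $\nu\in\Z^d$ fix $y\in Y$. By base change,
\[
(\Upsilon\F)_y=R\Gamma(G/P,\cP),
\]
where $\cP$ is a $\nu$-equivariant perfect complex with fiber
$\K_{\gamma^{-1}y}$ at $\gamma P$. If $z=\gamma P$ is fixed by $\nu$, we can
choose $\gamma$ so that $\nu'=\gamma^{-1}\nu\gamma$ is diagonal. Then $\nu'$
is a permutation of $\nu$. The actions of $\nu$ on $\cP|_z$ and $T_z(G/P)$ are
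the actions of $\nu'$ on $\K_{\gamma^{-1}y}$ and $\fg/\fp$. By \eqref{eq:key},
\begin{equation}\label{eq:fixed}
\low_\nu(\cP|_z)+\pos_\nu(T_z(G/P))\geq\nu'\cdot\mu_A-g\pos_\nu(\fg).
\end{equation}

(i) The entries of $\mu_A$ are non-decreasing. If $\nu$ is dominant, then
$\nu'\cdot\mu_A\geq\nu\cdot\mu_A$ by the rearrangement inequality. Now apply
Lemma~\ref{lem:loc} below.

(ii) On $X/P$ there is a counit map from the pullback of $\Upsilon\F$ to $\K$.
By Lemma~\ref{lem:K}, it suffices to show that $J$ takes this map to an
isomorphism. This can be checked on fibers at $y\in Y^0$. There the map is the
evaluation $R\Gamma(G/P,\cP)\to\cP|_o$ at the base point $o$. Let $\mathcal I$
be the ideal sheaf of $o$. It is enough to prove
\[
\low_\lambda R\Gamma(G/P,\cP\otimes\mathcal I)>u .
\]
We use Lemma~\ref{lem:loc} and \eqref{eq:fixed} with $\nu=\lambda$. At a fixed
point $z\neq o$ we have $\nu'\neq\lambda$, since $\gamma\notin L$. Then
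$\nu'\cdot\lambda<|\lambda|^2$, that is, $\nu'\cdot\mu_A>\lambda\cdot\mu_A$. So
the right side of \eqref{eq:fixed} exceeds $u$. At $z=o$ it equals $u$. But the
cohomology of $\mathcal I|_o$ is $\bigoplus_{n\geq1}\Lambda^n(\fg/\fp)^\vee$,
whose weights are positive. So for $\cP\otimes\mathcal I$ the bound exceeds $u$
at $o$ as well.
\end{proof}

The proof relied on the following estimate, which is essentially in
\cite[Section~2]{Te}.

\begin{lemma}\label{lem:loc}
Let $\C^*$ act on a smooth projective variety $Z$, and let $\cP$ be an
equivariant perfect complex. Then
\[
\low R\Gamma(Z,\cP)\geq\min_{z\in Z^{\C^*}}
\bigl(\low(\cP|_z)+\pos(T_zZ)\bigr).
\]
\end{lemma}

\begin{proof}
For a component $D$ of the fixed locus, let $Z_D$ be the set of $z$ with
$\lim_{t\to\infty}tz\in D$. By \cite{BB}, the $Z_D$ are the successive
differences of a filtration of $Z$ by closed subsets. Each
$\pi\colon Z_D\to D$ is an affine space bundle, and the normal bundle $N$ of
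$Z_D$ restricts on $D$ to the positive weight part of $TZ$.

Thus $R\Gamma(Z,\cP)$ is a finite iterated extension of local cohomology
complexes along the $Z_D$. Each of these has an exhaustive filtration by order
of pole, whose quotients are shifts of
\[
R\Gamma(Z_D,\cP_n),\qquad
\cP_n=\cP|_{Z_D}\otimes\det N\otimes\mathrm{Sym}^nN,\quad n\geq0 .
\]
The algebra $\pi_*\cO_{Z_D}$ has weights $\geq0$, with weight zero part
$\cO_D$. By the graded Nakayama lemma, $\pi_*\cP_n$ has the same lowest weight
as $\cP_n|_D$. That weight is at least the stated minimum.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:local}}\label{subsec:proof}

\begin{proof}[Full faithfulness]
Let $\mathcal D$ be the full subcategory of objects $\E$ with
$m_\E(\lambda)\geq\lambda\cdot\mu_A$ and $J\E\in\W_A(U)$. By
Lemma~\ref{lem:bound}, $\Upsilon$ maps $\W_A(U)$ to $\mathcal D$. By
\eqref{eq:adjA}, $J$ is its left adjoint on homotopy categories.

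An isomorphism of functors $J\Upsilon\cong\mathrm{id}$ forces the counit to be
invertible \cite[Lemma~A1.1.1]{J}. Indeed, transport the comonad structure of
$J\Upsilon$ to the identity functor. The counit and the comultiplication
become natural endomorphisms of the identity, so they commute, and their
composite is the identity by the counit axiom. Hence $\Upsilon$ is fully
faithful. By the triangle identity, $J$ takes the unit $\E\to\Upsilon J\E$ to
an isomorphism for every $\E\in\mathcal D$.
\end{proof}

\begin{proof}[Semiorthogonality]
Suppose that $\Hom(\Upsilon\F,\Upsilon\F')\neq0$, with $\F\in\W_A(U)$ and
$\F'\in\W_B(U)$. Let $\bd$ be the partition of $B$. For every integral
$\lambda\in C_\bd$, Lemma~\ref{lem:bound}(i) and \eqref{eq:adjA} for $B$ give
\[
\lambda\cdot\mu_A\leq m_{\Upsilon\F}(\lambda)\leq\lambda\cdot\mu_B .
\]
The outer inequality extends to the closure of $C_\bd$. Taking
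$\lambda=\pm(1,\dots,1)$ gives $\Pi_A(d)=\Pi_B(d)$. Taking
$\lambda=(1,\dots,1,0,\dots,0)_\bd$ gives $\Pi_A\leq\Pi_B$ at the vertices of
$\Pi_B$. As $\Pi_A$ is convex, $A\preceq B$.
\end{proof}

\begin{proof}[Generation]
Let $\E\in D^b(\M(d)_U)$ be non-zero, and put
\[
f_\E(\nu)=m_\E(\nu)+\tfrac12|\nu|^2,\qquad\nu\in\Q^d .
\]

\emph{Step 1: $f_\E$ has a minimum $c$. Every dominant minimizer has the form
$-\mu_A$ with $A\in I(d)$, and $c=-\frac12|\mu_A|^2$.}
For each $\bd$, let $Z_\bd=(\C^*)^k$ be the center of $\prod GL(d_i)$. Let
$\Xi_\bd$ be the finite set of vectors $(\chi_i/d_i)_\bd+g\kappa_\bd$, where
$\chi\in\Z^k$ is a weight of $Z_\bd$ on $\E_y$ for some $Z_\bd$-fixed point
$y$. On the closure $\overline C_\bd$ we have
$\pos_\nu(\fg)=\nu\cdot\kappa_\bd$. Therefore
\begin{equation}\label{eq:xi}
m_\E(\nu)\leq\nu\cdot\mu\qquad
\text{for }\mu\in\Xi_\bd\text{ and rational }\nu\in\overline C_\bd .
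\end{equation}
If $\nu\in C_\bd$ and $m_\E(\nu)<\infty$, then equality holds for some $\mu$,
by Lemma~\ref{lem:prop}(ii). This applies to $\nu=0$, so some $\Xi_\bd$ is
non-empty.

The function $\nu\cdot\mu+\frac12|\nu|^2$ attains its minimum on
$\overline C_\bd$ at the point nearest to $-\mu$, which is rational. By the
previous paragraph, the least of these finitely many minima is the minimum $c$
of $f_\E$. Let $\nu\in C_\bd$ be any dominant minimizer, and choose $\mu$ with
equality in \eqref{eq:xi}. Then $\nu$ is a point of $C_\bd$ nearest to $-\mu$.
The cone $C_\bd$ is open in a subspace containing $\mu$, so $\nu=-\mu$. Hence
$\mu=(w_i/d_i)_\bd$ with integers $w_i$ and increasing slopes, and
$c=-\frac12|\mu|^2$.

\smallskip
\emph{Step 2: for such an $A$, we have $J\E\in\W_A(U)$.}
By Step 1, $m_\E(\lambda)=\lambda\cdot\mu_A$, that is, $\low_\lambda(\E)=u$.
Let $\nu\in\Z^d$ fix $y\in Y^0$, and let $n$ be a $\nu$-weight of $(J\E)_y$.
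Then $\E_y$ has a non-zero cohomology class of $\lambda$-weight $u$ and
$\nu$-weight $n-\nu\cdot\kappa$. Put $\nu_\epsilon=-\mu_A+\epsilon\nu$ for a
small rational $\epsilon>0$. This cocharacter is still positive on $\fn$, so
$\pos_{\nu_\epsilon}(\fg)=\nu_\epsilon\cdot\kappa+\epsilon\pos_\nu(\fl)$. Using
the above class to bound $m_\E(\nu_\epsilon)$ from above, we get
\[
c\leq f_\E(\nu_\epsilon)\leq c+
\epsilon\Bigl(n+g\pos_\nu(\fl)-\nu\cdot\bigl(\mu_A-(g-1)\kappa\bigr)\Bigr)
+\tfrac12\epsilon^2|\nu|^2 .
\]
The coefficient of $\epsilon$ is therefore non-negative. This is exactly
\eqref{eq:WA}.

\smallskip
\emph{Step 3: induction.}
We have shown that $\E\in\mathcal D$. Complete the unit to a triangle
\[
\E'\longrightarrow\E\longrightarrow\Upsilon J\E .
\]
For dominant $\nu$, Lemma~\ref{lem:bound}(i) gives
$f_{\Upsilon J\E}(\nu)\geq c+\frac12|\nu+\mu_A|^2$. Hence
\[
f_{\E'}(\nu)\geq\min\bigl(f_\E(\nu),\ c+\tfrac12|\nu+\mu_A|^2\bigr)\geq c .
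\]
Moreover $J\E'=0$, so $f_{\E'}(-\mu_A)>c$. The dominant $\nu$ with
$f_{\E'}(\nu)=c$ thus form a proper subset of the dominant minimizers of
$f_\E$.

By Step 1, the number $-2(d!)^2c=|d!\,\mu_A|^2$ is a non-negative integer, and
there are finitely many dominant minimizers. We have shown that either
$\E'=0$, or the pair
\[
\bigl(-2(d!)^2\min f_\E,\ \#\{\text{dominant minimizers of }f_\E\}\bigr)
\in\Z_{\geq0}^2
\]
decreases lexicographically when $\E$ is replaced by $\E'$. By induction,
$\E'$ lies in the triangulated subcategory generated by the
$\Upsilon\W_B(U)$, and hence so does $\E$.
\end{proof}

\begin{thebibliography}{AHLH}

\bibitem[AHR]{AHR} J.~Alper, J.~Hall and D.~Rydh, \emph{A Luna \'etale slice
theorem for algebraic stacks}, Ann. of Math. \textbf{191} (2020).

\bibitem[AHLH]{AHLH} J.~Alper, D.~Halpern-Leistner and J.~Heinloth,
\emph{Existence of moduli spaces for algebraic stacks}, Invent. Math.
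\textbf{234} (2023).

\bibitem[AE]{AE} B.~Antieau and E.~Elmanto, \emph{Descent for semiorthogonal
decompositions}, Adv. Math. \textbf{380} (2021).

\bibitem[BB]{BB} A.~Bia{\l}ynicki-Birula, \emph{Some theorems on actions of
algebraic groups}, Ann. of Math. \textbf{98} (1973); \emph{Some properties of
the decompositions of algebraic varieties determined by actions of a torus},
Bull. Acad. Polon. Sci. \textbf{24} (1976).

\bibitem[BPT]{BPT} C.~Bu, T.~P\u{a}durariu and Y.~Toda, \emph{Semiorthogonal
decompositions for stacks}, arXiv:2605.25976.

\bibitem[DG]{DG} V.~Drinfeld and D.~Gaitsgory, \emph{On some finiteness
questions for algebraic stacks}, Geom. Funct. Anal. \textbf{23} (2013).

\bibitem[HL1]{HL1} D.~Halpern-Leistner, \emph{The derived category of a GIT
quotient}, J. Amer. Math. Soc. \textbf{28} (2015).

\bibitem[HL2]{HL2} D.~Halpern-Leistner, \emph{On the structure of instability
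in moduli theory}, arXiv:1411.0627.

\bibitem[HL3]{HL3} D.~Halpern-Leistner, \emph{Derived $\Theta$-stratifications
and the $D$-equivalence conjecture}, arXiv:2010.01127.

\bibitem[J]{J} P.~T.~Johnstone, \emph{Sketches of an elephant}, vol.~1, Oxford
University Press, 2002.

\bibitem[Ke]{Ke} G.~Kempf, \emph{Instability in invariant theory}, Ann. of
Math. \textbf{108} (1978).

\bibitem[Ki]{Ki} F.~Kirwan, \emph{Cohomology of quotients in symplectic and
algebraic geometry}, Princeton University Press, 1984.

\bibitem[Mo]{Mo} T.~Moulinos, \emph{The geometry of filtrations}, Bull. Lond.
Math. Soc. \textbf{53} (2021).

\bibitem[Neg]{Ne} A.~Negu\c{t}, \emph{The shuffle algebra revisited}, Int.
Math. Res. Not. (2014).

\bibitem[Nes]{Ness} L.~Ness, \emph{A stratification of the null cone via the
moment map}, Amer. J. Math. \textbf{106} (1984).

\bibitem[Pa]{Pa} T.~P\u{a}durariu, \emph{Generators for categorical Hall
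algebras of surfaces}, arXiv:2106.05176.

\bibitem[PT1]{PT} T.~P\u{a}durariu and Y.~Toda, \emph{Quasi-BPS categories for
K3 surfaces}, arXiv:2309.08437.

\bibitem[PT2]{PTq} T.~P\u{a}durariu and Y.~Toda, \emph{Quasi-BPS categories
for symmetric quivers with potential}, arXiv:2309.08425.

\bibitem[PT3]{PT0} T.~P\u{a}durariu and Y.~Toda, \emph{Categorical and
K-theoretic Donaldson--Thomas theory of $\C^3$ (part I)}, arXiv:2207.01899.

\bibitem[PT4]{PTl} T.~P\u{a}durariu and Y.~Toda, \emph{The Dolbeault geometric
Langlands conjecture via limit categories}, arXiv:2508.19624.

\bibitem[PS]{PS} M.~Porta and F.~Sala, \emph{Two-dimensional categorified Hall
algebras}, J. Eur. Math. Soc. \textbf{25} (2023).

\bibitem[SVdB]{SVdB} \v{S}.~\v{S}penko and M.~Van den Bergh,
\emph{Semi-orthogonal decompositions of GIT quotient stacks}, Selecta Math.
\textbf{27} (2021).

\bibitem[St]{St} The Stacks Project Authors, \emph{The Stacks Project}.

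\bibitem[Te]{Te} C.~Teleman, \emph{The quantization conjecture revisited},
Ann. of Math. \textbf{152} (2000).

\bibitem[To1]{T} Y.~Toda, \emph{Categorical Donaldson--Thomas theory for local
surfaces}, Lecture Notes in Math. \textbf{2350}, Springer, 2024. Numbering as
quoted in \cite{PT}.

\bibitem[To2]{T2} Y.~Toda, \emph{Semiorthogonal decompositions of limit
categories for symmetric stacks}, arXiv:2611.33771.

\end{thebibliography}

\end{document}
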